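\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vt}{\vartheta}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the blow-up identities for generalized Appell functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Manschot and Rolen proved three identities for Appell functions attached to the $\operatorname{A}_2$ root lattice, which express the blow-up formula for rank 3 sheaves on the projective plane. We obtain all three from one short computation. Kronecker's formula writes the Appell functions as Fourier coefficients of theta quotients, and the identities then reduce to two instances of Weierstrass's three-term relation. The same computation gives a family of such identities depending on two arbitrary integers.
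\end{abstract}

\maketitle

\section{Introduction}

The classical Appell function is a theta series with one denominator,
\[
A(u,v):=e^{\pi iu}\sum_{n\in\Z}\frac{(-1)^nq^{\frac{n(n+1)}2}e(nv)}{1-e(u)q^n},
\]
where $e(x):=e^{2\pi ix}$ and $q^\alpha:=e(\alpha\tau)$ with $\tau\in\mathbb H$. Since the thesis of Zwegers \cite{Zw02}, it has been a basic tool in the study of mock theta functions. Series with several denominators arise in Manschot's formula \cite{Ma} for the generating functions of semi-stable sheaves on $\mathbb P^2$. Their modular theory has recently been developed by Chattopadhyaya and Manschot \cite{CM25,CM26}.

Manschot first counts sheaves on the blow-up of $\mathbb P^2$ at a point. By the blow-up formula \cite{Yo}, the result is the generating function for $\mathbb P^2$ multiplied by a power of $\eta$ and a theta function. Only the theta function depends on the degree of the sheaves along the exceptional curve, so varying this degree produces identities between Appell functions. In rank 2 they follow from a known property of $A(u,v)$. In rank 3 they are the identities of Theorem \ref{thm:BMR} below. They also occur as consistency conditions in Vafa--Witten theory (see the survey \cite{Al}).

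This geometric derivation rests on the blow-up formula, on Joyce's wall-crossing formula and on Mozgovoy's count of sheaves on ruled surfaces (see \cite{Ma}). The only earlier analytic proof that we know of is due to Bringmann, Manschot and Rolen \cite{BMR}, who treat the identities one at a time. They compute how each series fails to be quasi-periodic under $z\mapsto z+\tau$, cancel the error terms by means of auxiliary Appell identities, and compare residues at torsion points. Several of these calculations, including the whole proof of the third identity, are left to the reader.

The proof given here treats the three identities at once. It needs neither the behavior of the series under $z\mapsto z+\tau$ nor their residues in $z$, and it uses no auxiliary Appell identities.

\subsection*{Statement of results}
Let $\eta$ be the Dedekind eta function and $\vt$ the Jacobi theta function \eqref{eq:theta}. Put $w:=e(z)$, $L:=\Z\tau+\Z$ and $Q(m,n):=\frac13(m^2+mn+n^2)$. Throughout, $z$ lies in the domain $\Omega:=\{z\in\C:2z,3z\notin L\}$. All congruences are modulo 3, and summation indices are integers unless stated otherwise. The cubic theta functions are
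\[
b_{3,j}(z):=\sum_{m-n\equiv j}q^{Q(m,n)}w^{m+n}
=\sum_{k_1,k_2}q^{k_1^2+k_2^2+k_1k_2+j(k_1+k_2)+\frac{j^2}3}w^{k_1+2k_2+j},
\]
the two sums being related by the substitution
\begin{equation}\label{eq:subst}
(m,n)=(2k_1+k_2+j,\ k_2-k_1).
\end{equation}
For $\mu,\nu,j\in\Z$, set $c(m,n):=w^{-m-n}q^{Q(m+\mu,n+\nu)-Q(\mu,\nu)}$ and
\begin{multline}\label{eq:F}
F_j^{\mu,\nu}(z):=w^{2\mu+2\nu}\sum_{m-n\equiv j}\frac{c(m,n)}{(1-w^2q^m)(1-w^2q^n)}\\
+\frac{i\eta^3}{\vt(2z)}\left(w^{2\mu+\nu}\sum_{m\equiv j}\frac{c(m,0)}{1-w^3q^m}
+w^{\mu+2\nu}\sum_{n\equiv-j}\frac{c(0,n)}{1-w^3q^n}\right)
-\delta_j\frac{\eta^6\,\vt(z)}{\vt(2z)^2\,\vt(3z)},
\end{multline}
where $\delta_j:=1$ if $j\equiv0$ and $\delta_j:=0$ otherwise. Since $Q$ is positive definite, the series converge absolutely and locally uniformly on $\Omega$. For $(\mu,\nu)=(0,0),(1,0),(0,1)$ these are, up to normalization, the rank 3 generating functions of \cite{Ma} for the blown-up plane. We prove the following.

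\begin{theorem}\label{thm:main}
For all $\mu,\nu\in\Z$, the meromorphic function $F_j^{\mu,\nu}(z)/b_{3,j+\mu-\nu}(z)$ is independent of $j$.
\end{theorem}

Written out for $(\mu,\nu)=(1,0)$ and $(0,0)$, this gives Theorems 1.1, 1.2 and 1.3 of \cite{BMR}.

\begin{theorem}[Bringmann--Manschot--Rolen]\label{thm:BMR}
The following identities hold.

\smallskip\noindent\textup{(i)}
\begin{align*}
&\sum_{k_1,k_2}\frac{w^{-k_1-2k_2+2}q^{k_1^2+k_2^2+k_1k_2+k_1+k_2}}{(1-w^2q^{2k_1+k_2})(1-w^2q^{k_2-k_1})}
-\sum_{k_1,k_2}\frac{w^{-k_1-2k_2+1}q^{k_1^2+k_2^2+k_1k_2+2k_1+2k_2+1}}{(1-w^2q^{2k_1+k_2+1})(1-w^2q^{k_2-k_1})}\\
&+\frac{i\eta^3}{\vt(2z)}\sum_k\left(\frac{w^{-3k+2}q^{3k^2+2k}}{1-w^3q^{3k}}+\frac{w^{-3k+1}q^{3k^2+k}}{1-w^3q^{3k}}
-\frac{w^{-3k+1}q^{3k^2+4k+1}}{1-w^3q^{3k+1}}-\frac{w^{-3k+2}q^{3k^2-k}}{1-w^3q^{3k-1}}\right)\\
&=\frac{\eta^6\,\vt(z)}{\vt(2z)^2\,\vt(3z)}.
\end{align*}
\textup{(ii)}
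\begin{align*}
&\frac1{b_{3,0}(z)}\sum_{k_1,k_2}\frac{w^{-k_1-2k_2+3}q^{k_1^2+k_2^2+k_1k_2-\frac13}}{(1-w^2q^{2k_1+k_2-1})(1-w^2q^{k_2-k_1})}\\
&-\frac1{b_{3,1}(z)}\sum_{k_1,k_2}\frac{w^{-k_1-2k_2+1}q^{k_1^2+k_2^2+k_1k_2+2k_1+2k_2+1}}{(1-w^2q^{2k_1+k_2+1})(1-w^2q^{k_2-k_1})}\\
&+\frac{i\eta^3}{\vt(2z)b_{3,0}(z)}\sum_k\left(\frac{w^{-3k+3}q^{3k^2-\frac13}}{1-w^3q^{3k-1}}+\frac{w^{-3k}q^{3k^2+3k+\frac23}}{1-w^3q^{3k+1}}\right)\\
&-\frac{i\eta^3}{\vt(2z)b_{3,1}(z)}\sum_k\left(\frac{w^{-3k+1}q^{3k^2+4k+1}}{1-w^3q^{3k+1}}+\frac{w^{-3k+2}q^{3k^2-k}}{1-w^3q^{3k-1}}\right)=0.
\end{align*}
\textup{(iii)}
\begin{align*}
&\frac1{b_{3,0}(z)}\sum_{k_1,k_2}\frac{w^{-k_1-2k_2}q^{k_1^2+k_2^2+k_1k_2}}{(1-w^2q^{2k_1+k_2})(1-w^2q^{k_2-k_1})}\\
&-\frac1{b_{3,1}(z)}\sum_{k_1,k_2}\frac{w^{-k_1-2k_2-1}q^{k_1^2+k_2^2+k_1k_2+k_1+k_2+\frac13}}{(1-w^2q^{2k_1+k_2+1})(1-w^2q^{k_2-k_1})}
+\frac{2i\eta^3}{\vt(2z)b_{3,0}(z)}\sum_k\frac{w^{-3k}q^{3k^2}}{1-w^3q^{3k}}\\
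&-\frac{i\eta^3}{\vt(2z)b_{3,1}(z)}\sum_k\left(\frac{w^{-3k+1}q^{3k^2-2k+\frac13}}{1-w^3q^{3k-1}}+\frac{w^{-3k-1}q^{3k^2+2k+\frac13}}{1-w^3q^{3k+1}}\right)
=\frac{\eta^6\,\vt(z)}{\vt(2z)^2\,\vt(3z)\,b_{3,0}(z)}.
\end{align*}
\end{theorem}

The idea of the proof is to introduce a new variable $t$. The $b_{3,j}(z)$ are the coordinates of $\vt(t+z)\vt(t)\vt(t-z)$ in a basis of third order theta functions of $t$. We form the theta function whose coordinates are the $F_j^{\mu,\nu}(z)$ instead. It is a multiple of the first one as soon as it vanishes at $t=\pm z$, and by symmetry only $t=z$ has to be checked. There the factors of the integrand in a Fourier integral cancel, and the vanishing takes a few lines.

The tools are classical. Writing mock theta functions as Fourier coefficients of theta quotients is the constant term method of Andrews \cite{An88}, used also by Hickerson \cite{Hi} and Zwegers \cite{Zw10}. The appearance of $\operatorname{A}_{r-1}$ theta functions as coefficients of a product of $r$ Jacobi theta functions is familiar, for instance from \cite{An84}. Weierstrass's relation is in regular use for Appell functions with one denominator (see for example \cite{MU}).

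Section 2 collects three facts about $\vt$, and Section 3 proves the two theorems.

\section{Preliminaries}

We use the normalizations
\begin{equation}\label{eq:theta}
\eta:=q^{\frac1{24}}\prod_{n\ge1}(1-q^n),\qquad
\vt(u):=\sum_{r\in\frac12+\Z}q^{\frac{r^2}2}e\!\left(r\left(u+\tfrac12\right)\right).
\end{equation}
The function $\vt$ is entire and odd. Its zeros are simple and are the points of $L$, and
\begin{equation}\label{eq:ell}
\vt(u+1)=-\vt(u),\qquad \vt(u+\tau)=-q^{-\frac12}e(-u)\vt(u),\qquad \vt'(0)=-2\pi\eta^3.
\end{equation}
Recall also that an elliptic function with at most one pole modulo $L$, counted with multiplicity, is constant.

The first two lemmas are Kronecker's formula (see \cite{We}) and Weierstrass's three-term relation (see \cite{Ko}). We include their standard proofs.

\begin{lemma}
For $u\notin L$ and $0<\im v<\im\tau$,
\begin{equation}\label{eq:Kr}
\sum_m\frac{e(mv)}{1-e(u)q^m}=-\frac{i\eta^3\,\vt(u+v)}{\vt(u)\vt(v)}.
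\end{equation}
\end{lemma}

\begin{proof}
As functions of $u$, both sides have period 1 and are multiplied by $e(-v)$ under $u\mapsto u+\tau$. Their only poles are simple poles on $L$, with residue $\frac i{2\pi}$ at $0$. Hence their difference is an entire function $\sum_nd_ne(nu)$ with $d_nq^n=e(-v)d_n$. Since $v\notin L$, every $d_n$ is zero.
\end{proof}

\begin{lemma}
For all $x,y,u,v\in\C$,
\begin{multline}\label{eq:W}
\vt(u+v)\,\vt(x)\vt(y-x)\vt(y+u-v)
=\vt(v)\,\vt(x+u)\vt(y-x+u)\vt(y-v)\\
+\vt(u)\,\vt(x-v)\vt(y-x-v)\vt(y+u).
\end{multline}
\end{lemma}

\begin{proof}
By continuity we may take $y,u,v$ generic. The right-hand side vanishes at $x=0$. Its quotient by $\vt(x)\vt(y-x)$ is therefore an elliptic function of $x$ with at most one simple pole, and so is constant. Setting $x=v$ shows that the constant is $\vt(u+v)\vt(y+u-v)$.
\end{proof}

The third fact concerns the product
\[
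P_t(x,y):=\vt(t+x)\,\vt(t-x+y)\,\vt(t-y),
\]
which has period 1 in $x$ and in $y$. Define
\[
\Theta_j(x,y):=\sum_{m-n\equiv j}q^{Q(m,n)}e(mx+ny),\qquad
h_j(t):=\sum_{N\in j+\frac32+3\Z}q^{\frac{N^2}6}e\!\left(N\left(t+\tfrac12\right)\right).
\]
The functions $h_0,h_1,h_2$ are linearly independent, because they involve disjoint sets of exponents $N$.

\begin{lemma}
For all $t,x,y\in\C$,
\begin{equation}\label{eq:P}
P_t(x,y)=\sum_{j\bmod3}\Theta_j(x,y)\,h_j(t).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the three series \eqref{eq:theta}, with indices $r_1,r_2,r_3$, and put $m=r_1-r_2$, $n=r_2-r_3$ and $N=r_1+r_2+r_3$. For fixed $(m,n)\in\Z^2$, the number $N=m-n+3r_2$ runs once through $m-n+\frac32+3\Z$. Moreover $\frac12(r_1^2+r_2^2+r_3^2)=Q(m,n)+\frac{N^2}6$.
\end{proof}

Note that $\Theta_j(z,z)=b_{3,j}(z)$, and that exchanging $m$ and $n$ gives $b_{3,2}=b_{3,1}$. No $b_{3,j}$ vanishes identically, since its coefficient of $w^0$ is $q^{j^2/3}\sum_kq^{3k^2+2jk}$, which is nonzero by Jacobi's triple product.

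\section{Proofs of theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\Omega$ is connected, we may assume by analytic continuation that $-\im\tau<\im z<0$. For a continuous function $f$ on $(\mathbb R/\Z)^2$, write
\[
\langle f\rangle:=\int_0^1\!\!\int_0^1f(x,y)\,e(-\mu x-\nu y)\,dx\,dy .
\]
By Cauchy's theorem, powers of $w$ can be traded for translations:
\begin{equation}\label{eq:shift}
\begin{aligned}
w^\mu\langle f\rangle&=\langle f(x+z,y)\rangle&&\text{if $f$ is entire in $x$},\\
w^\nu\langle f\rangle&=\langle f(x,y+z)\rangle&&\text{if $f$ is entire in $y$}.
\end{aligned}
\end{equation}

\smallskip\noindent
\emph{Step 1: $F_j^{\mu,\nu}$ is a Fourier coefficient.}
For real $x$ and $\ell\in\{2,3\}$, formula \eqref{eq:Kr} with $(u,v)=(\ell z,-x-z)$ gives
\[
K_\ell(x):=\sum_m\frac{w^{-m}e(-mx)}{1-w^\ell q^m}
=-\frac{i\eta^3}{\vt(\ell z)}\,\frac{\vt(x+z-\ell z)}{\vt(x+z)}.
\]
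Put $\kappa:=-\eta^6/(\vt(2z)^2\vt(3z))$. Following the shape of \eqref{eq:F}, define $\Psi(x,y)$ by
\[
\kappa\Psi:=w^{2\mu+2\nu}K_2(x)K_2(y)
+\frac{i\eta^3}{\vt(2z)}\left(w^{2\mu+\nu}K_3(x)+w^{\mu+2\nu}K_3(y)\right)+\kappa\,\vt(z).
\]
The coefficient $\langle\Theta_{j+\mu-\nu}\,e(-mx-ny)\rangle$ equals $q^{Q(m+\mu,n+\nu)}$ if $m-n\equiv j$, and is zero otherwise. Inserting the absolutely convergent series for $K_\ell$ and integrating term by term, we get
\begin{equation}\label{eq:coef}
\kappa\,\langle\Theta_{j+\mu-\nu}\Psi\rangle=q^{Q(\mu,\nu)}F_j^{\mu,\nu}(z).
\end{equation}
Inserting the theta quotients for $K_\ell$ instead, we get
\begin{multline}\label{eq:Psi}
\Psi=\vt(z)-w^{2\mu+\nu}\vt(2z)\frac{\vt(x-2z)}{\vt(x+z)}
-w^{\mu+2\nu}\vt(2z)\frac{\vt(y-2z)}{\vt(y+z)}\\
+w^{2\mu+2\nu}\vt(3z)\frac{\vt(x-z)\vt(y-z)}{\vt(x+z)\vt(y+z)}.
\end{multline}
Using \eqref{eq:P}, we collect the three coefficients \eqref{eq:coef} in the entire function
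\begin{equation}\label{eq:Z}
Z(t)=Z^{\mu,\nu}(t):=\langle P_t\Psi\rangle=\sum_{j\bmod3}\langle\Theta_j\Psi\rangle\,h_j(t).
\end{equation}

\smallskip\noindent
\emph{Step 2: $Z(z)=0$.}
The first factor of $P_z=\vt(x+z)\vt(y-x+z)\vt(z-y)$ cancels the denominators $\vt(x+z)$ in \eqref{eq:Psi}. So each of the four terms of $P_z\Psi$ is entire in $x$. Let $I_1,\dots,I_4$ be their contributions to $Z(z)$, in the order of \eqref{eq:Psi}.

Clearly $I_1=\vt(z)\langle P_z\rangle$. The second term is also entire in $y$, so \eqref{eq:shift} with $(x,y)\mapsto(x+2z,y+z)$ gives
\[
I_2=-w^{2\mu+\nu}\vt(2z)\big\langle\vt(x-2z)\vt(y-x+z)\vt(z-y)\big\rangle=-\vt(2z)\langle P_0\rangle .
\]
In $I_4$ we trade one factor $w^\mu$ for $x\mapsto x+z$, keeping $y$ real. This yields
\begin{multline*}
I_3+I_4=w^{\mu+2\nu}\bigg\langle\frac{\vt(z-y)}{\vt(y+z)}
\Big[\vt(3z)\,\vt(x)\vt(y-x)\vt(y-z)\\
-\vt(2z)\,\vt(x+z)\vt(y-x+z)\vt(y-2z)\Big]\bigg\rangle .
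\end{multline*}
By \eqref{eq:W} with $(u,v)=(z,2z)$, the expression in square brackets equals
\[
\vt(z)\,\vt(x-2z)\vt(y-x-2z)\vt(y+z).
\]
The remaining denominator cancels, so we may apply \eqref{eq:shift} with $(x,y)\mapsto(x+z,y+2z)$:
\[
I_3+I_4=w^{\mu+2\nu}\vt(z)\big\langle\vt(x-2z)\vt(y-x-2z)\vt(z-y)\big\rangle=\vt(z)\langle P_{-z}\rangle .
\]
Altogether,
\[
Z(z)=\big\langle\vt(z)P_z-\vt(2z)P_0+\vt(z)P_{-z}\big\rangle .
\]
The function inside the brackets is identically zero, by \eqref{eq:W} with $u=v=z$ and the oddness of $\vt$.

\smallskip\noindent
\emph{Step 3: conclusion.}
The function $\Psi$ is unchanged when $(x,\mu)$ and $(y,\nu)$ are exchanged, while $P_{-t}(y,x)=-P_t(x,y)$. Step 2 holds for every pair of integers, so
\[
Z^{\mu,\nu}(-z)=-Z^{\nu,\mu}(z)=0.
\]
By \eqref{eq:ell} we have $P_{t+1}=-P_t$ and $P_{t+\tau}=-q^{-\frac32}e(-3t)P_t$, with factors independent of $(x,y)$. Hence
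\[
\frac{Z(t)}{P_t(z,z)}=\frac{Z(t)}{\vt(t+z)\vt(t)\vt(t-z)}
\]
is an elliptic function of $t$. The points $0,z,-z$ are distinct modulo $L$ and $Z(\pm z)=0$, so this function has at most one simple pole. It is therefore a constant $C$, depending on $z,\mu,\nu$ but not on $t$.

Comparing coefficients of $h_j$ in \eqref{eq:P} and \eqref{eq:Z} gives $\langle\Theta_j\Psi\rangle=C\,b_{3,j}(z)$ for all $j$. By \eqref{eq:coef},
\[
F_j^{\mu,\nu}(z)=\kappa\,C\,q^{-Q(\mu,\nu)}\,b_{3,j+\mu-\nu}(z),
\]
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BMR}]
Take $\nu=0$ in \eqref{eq:F}. Substitute \eqref{eq:subst} in the double sum, and $m=3k+j$ and $n=3k-j$ in the single sums. This gives
\begin{multline*}
F_j^{\mu,0}(z)=\sum_{k_1,k_2}\frac{w^{-k_1-2k_2+2\mu-j}q^{k_1^2+k_2^2+k_1k_2+(j+\mu)(k_1+k_2)+\frac{j(j+2\mu)}3}}{(1-w^2q^{2k_1+k_2+j})(1-w^2q^{k_2-k_1})}
-\delta_j\frac{\eta^6\,\vt(z)}{\vt(2z)^2\,\vt(3z)}\\
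+\frac{i\eta^3}{\vt(2z)}\sum_k\left(\frac{w^{-3k+2\mu-j}q^{3k^2+2(j+\mu)k+\frac{j(j+2\mu)}3}}{1-w^3q^{3k+j}}
+\frac{w^{-3k+\mu+j}q^{3k^2+(\mu-2j)k+\frac{j(j-\mu)}3}}{1-w^3q^{3k-j}}\right).
\end{multline*}
Thus (i), (ii) and (iii) are, term by term, the equations
\[
F_0^{1,0}=F_1^{1,0},\qquad
\frac{F_{-1}^{1,0}}{b_{3,0}}=\frac{F_1^{1,0}}{b_{3,1}},\qquad
\frac{F_0^{0,0}}{b_{3,0}}=\frac{F_1^{0,0}}{b_{3,1}}.
\]
Since $b_{3,2}=b_{3,1}$, each of them is a case of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alexandrov, \emph{Mock modularity at work, or black holes in a forest}, arXiv:2505.02572.

\bibitem{An84} G. E. Andrews, \emph{Generalized Frobenius partitions}, Mem. Amer. Math. Soc. \textbf{49} (1984), no.~301.

\bibitem{An88} G. E. Andrews, \emph{Ramanujan's fifth order mock theta functions as constant terms}, in: Ramanujan Revisited, Academic Press, 1988, 47--56.

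\bibitem{BMR} K. Bringmann, J. Manschot and L. Rolen, \emph{Identities for generalized Appell functions and the blow-up formula}, Lett. Math. Phys. \textbf{106} (2016), 1379--1395; arXiv:1510.00630.

\bibitem{CM25} A. Chattopadhyaya and J. Manschot, \emph{Appell functions for general lattices}, arXiv:2510.10204.

\bibitem{CM26} A. Chattopadhyaya and J. Manschot, \emph{Iterated integrals for generalized Appell functions}, arXiv:2609.26438.

\bibitem{Hi} D. Hickerson, \emph{A proof of the mock theta conjectures}, Invent. Math. \textbf{94} (1988), 639--660.

\bibitem{Ko} T. H. Koornwinder, \emph{On the equivalence of two fundamental theta identities}, Anal. Appl. \textbf{12} (2014), 711--725; arXiv:1401.5368.

\bibitem{Ma} J. Manschot, \emph{Sheaves on $\mathbb P^2$ and generalized Appell functions}, Adv. Theor. Math. Phys. \textbf{21} (2017), 655--681; arXiv:1407.7785.

\bibitem{MU} E. T. Mortenson and D. Urazov, \emph{Splitting Appell functions in terms of single quotients of theta functions}, arXiv:2305.08472.

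\bibitem{We} A. Weil, \emph{Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.

\bibitem{Yo} K. Yoshioka, \emph{Chamber structure of polarizations and the moduli of stable sheaves on a ruled surface}, Internat. J. Math. \textbf{7} (1996), 411--431.

\bibitem{Zw02} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002.

\bibitem{Zw10} S. Zwegers, \emph{The tenth-order mock theta functions revisited}, Bull. Lond. Math. Soc. \textbf{42} (2010), 301--311.

\end{thebibliography}

\end{document}
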